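\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal particle currents from a locally driven Bose-Einstein condensate in a ring-shaped lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest current that can be generated in a long ring lattice by driving a condensate held on one site. The optimum grows in steps. After $n$ complete round trips it is the fraction $\sin[2\min(n\vartheta,\pi/4)]$ of the kinematic maximum, where $\vartheta$ is the distance from the total Peierls phase to the nearest multiple of $\pi$. No drive on that site, however strong, exceeds this value, either in mean-field theory or in the exact many-body dynamics. An explicit modulation of the interaction, whose amplitude vanishes as the ring grows, comes arbitrarily close to it in either direction of flow. We also find the largest current that can persist in the presence of the trap once the interaction is switched off, and show that for a deep trap one round trip suffices to load it.
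\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms circulating in a closed loop are a basic element of atomtronic circuits \cite{amico,polo}. Proposals for starting such a flow include shaking the lattice \cite{creffield}, resonantly coupling many-body states in the presence of a Peierls phase \cite{mizuno}, and shaping the potential in space and time \cite{haug,testa}. These schemes act on the whole ring or on many parts of it.

A drive confined to one site is simpler but more restricted. In a mirror-symmetric ring it cannot reach the odd, or dark, states \cite{schirmer}, and a magnetic flux is known to remove such states \cite{thiel}. Weakly broken symmetries also give general lower bounds on control times \cite{burgarth,wiedmann,lujan}. Those bounds are usually not tight, and they do not supply a protocol.

Modulating the interaction of a trapped condensate produces particle jets \cite{clark,lym}. Lai \cite{lai} placed such a source on one site of a ring with a Peierls phase. For a sinusoidal drive, that work found numerically an oscillating net current, which stays small and nearly persistent when the drive is stopped. It left open how large the current can be made, how quickly, and how much of it can last.

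We answer these questions for long rings. Let there be $N$ atoms, $\ell$ sites, hopping $J$ and total Peierls phase $\Phi$, and put
\begin{equation}
v=2J,\quad T=\ell/v,\quad \vartheta={\rm dist}(\Phi,\pi\mathbb Z).
\end{equation}
Here $T$ is the shortest round-trip time. Let $\cJ$ be the net current in units of its kinematic maximum $Nv/\ell$. Our main result is that, at fixed $\vartheta$ and fixed noninteger $t/T$,
\begin{equation}\label{main}
\begin{gathered}
\lim_{\ell\to\infty}\ \sup_{\rm drives}\ \cJ(t)=S_{\lfloor t/T\rfloor},\\
S_n=\sin\left[2\min(n\vartheta,\pi/4)\right].
\end{gathered}
\end{equation}
The same holds for $-\cJ$, and the limit does not change if any fixed positive bound is placed on the drive strength. To our knowledge, neither this law nor a protocol attaining it has been given before.

Section~\ref{model} sets up the model. We prove the upper bound in Sec.~\ref{upper} and construct the matching drive in Sec.~\ref{weak}. Section~\ref{persist} treats persistent currents, and Sec.~\ref{summary} concludes. The appendices contain the error estimate for the drive and the extension to a staggered lattice.

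\section{Ring lattice and equations of motion}\label{model}

With $\hbar=1$ and $\ell=L+1$, the model of Ref.~\cite{lai} is
\begin{align}
\hat H={}&V_{\rm tr}\hat n_0+\frac{U+g(t)}{2N}\hat n_0(\hat n_0-1)+\sum_{j=1}^{L}M_j\hat n_j\nonumber\\
&-J\sum_{j=0}^{L}\left(e^{-i\phi}\hat b_{j+1}^\dagger\hat b_j+{\rm H.c.}\right),\label{ham}
\end{align}
where $\hat n_j=\hat b_j^\dagger\hat b_j$ and $\hat b_\ell=\hat b_0$. We have scaled the interaction by $N$, and we allow any real waveform $g(t)$. Until Appendix~\ref{stag} we take $M_j\equiv M$ and measure energies from $M$. We assume $U\ge0$ and $V\equiv V_{\rm tr}-M<0$.

In mean-field theory we set $c_j=e^{i\phi j}b_j/\sqrt N$. As usual \cite{byers}, the phase then appears only in the boundary condition $c_{j+\ell}=e^{i\Phi}c_j$, with $\Phi=\ell\phi$, and
\begin{gather}
i\dot c=hc+w(t)c_0|0\rangle,\label{eom}\\
w(t)=V+[U+g(t)]|c_0|^2,\label{wdef}
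\end{gather}
where $(hc)_j=-J(c_{j+1}+c_{j-1})$. Norms are taken over one period, so $\|c\|=1$. The continuity equation gives the net current
\begin{gather}
I=\frac{iJ}{\ell}\sum_{j=0}^{L}\left(e^{-i\phi}b_{j+1}^*b_j-{\rm c.c.}\right)=\frac{Nv}{\ell}\cJ,\\
\cJ=\langle c|\hat v|c\rangle/v,\quad(\hat vc)_j=-iJ(c_{j+1}-c_{j-1}).
\end{gather}
The velocity $\hat v$ commutes with $h$ and has norm at most $v$. The bond current printed in Ref.~\cite{lai} has the opposite sign of $\phi$, so we do not compare with the numerical values given there.

A decaying sequence $x$ on the infinite line is wrapped onto the ring by
\begin{equation}
(\cP x)_j=\sum_{m\in\mathbb Z}e^{-im\Phi}x_{j+m\ell},
\end{equation}
and $h\cP=\cP h$. On the line, $H(w)=h+w|0\rangle\langle0|$ with $w<0$ has a normalized ground state $\xi(w)$ that is positive, even and exponentially localized. Its energy is $\epsilon(w)=-\sqrt{w^2+v^2}$, and $\xi_0^2=\epsilon'(w)$. A trapped fraction $a\in[0,1]$ sees the self-consistent depth $w_a$ defined by
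\begin{equation}\label{self}
w_a-Ua\,\xi_0^2(w_a)=V.
\end{equation}
Since $\epsilon$ is concave, the left side has slope at least $1$ in $w_a$, and it maps $(-\infty,0)$ onto itself. Thus $w_a$ is unique and smooth in $a$.

On the ring, $(\epsilon-h)\cP\xi=w\xi_0|0\rangle$ and $(\cP\xi)_0$ is real. The normalized vector $\cP\xi(w)$ is therefore stationary at $g=0$ when $w$ solves an exponentially small perturbation of Eq.~(\ref{self}) with $a=1$. By continuity, such a root exists exponentially close to $w_1$. This trapped condensate is our initial state.

Error estimates below are written in units of $J$. Their constants may depend on $U$, $V$ and parameters declared fixed, but not on $\ell$ or $\Phi$.

\section{Limit for arbitrary drives}\label{upper}

The upper bound uses only three properties of $c(t)$:
\begin{enumerate}
\item[(a)] $\|c(t)\|=1$;
\item[(b)] $i\dot c_j=(hc)_j$ for $1\le j\le L$;
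\item[(c)] $c(0)=\cP x$ with $x_{-j}=x_j$ and $|x_j|\le Ce^{-|j|/C}$ for a fixed $C$.
\end{enumerate}
They also hold in the exact many-body problem, even if the trap terms of Eq.~(\ref{ham}) are replaced by an arbitrary real function $W(t,\hat n_0)$. In that case let $c_j(t)$ be the Fock-space vector $e^{i\phi j}\hat b_j(t)|\Psi\rangle/\sqrt N$, where $|\Psi\rangle$ has all atoms in the trapped orbital. Property (b) is then the Heisenberg equation, and $\cJ$ is the exact expectation value. All operators used below act on the site index alone, so the argument applies unchanged to such vector-valued $c_j$.

\textbf{Result 1.} \emph{Fix an integer $n\ge0$ and $1/3<\nu<1$, and let $\tau=\ell^\nu/J$. Every trajectory with properties (a)--(c) obeys}
\begin{equation}\label{bound}
|\cJ(t)|\le S_n+O(\ell^{-\nu}),\quad 0\le t\le(n+1)T-\tau .
\end{equation}

The reason is that a current needs a mirror-odd component. The trap creates only even waves, and the flux can rotate even into odd by at most $\vartheta$ per round trip. To prove this, put
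\begin{equation}
d=\frac{\ell^\nu}{2(n+1)},\qquad s_0=\frac{\ell/2-2d}{v},
\end{equation}
so that $2(n+1)s_0=(n+1)T-\tau$. We call a quantity negligible if it is smaller than every power of $1/\ell$. The signs $\simeq$ and $\lesssim$ mean equality and inequality up to negligible terms.

\subsection{Two mirror operations}

Choose $\Phi'\equiv\Phi\pmod\pi$ with $|\Phi'|=\vartheta$. Let $\lambda_j$ vanish for $|j|\le\ell/2-d$, change linearly to $\Phi'$ between $\ell/2-d$ and $\ell/2+d$, and obey $\lambda_{j+\ell}=\lambda_j+\Phi'$. Then $\lambda_{-j}=-\lambda_j$, and
\begin{equation}
(\cR c)_j=e^{2i\lambda_j}c_{-j}
\end{equation}
is unitary, respects the boundary condition, and satisfies $\cR^2=1$. Near the trap it is the ordinary mirror. For a unit vector we define
\begin{equation}
\alpha(c)=\arcsin\left\|\tfrac12(1-\cR)c\right\|,
\end{equation}
which is the distance on the unit sphere from $c$ to the $\cR$-even states.

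This angle limits the current. On the line $\hat v_{-j,-j'}=-\hat v_{jj'}$, so $\hat v+\cR\hat v\cR$ has the kernel $[1-e^{2i(\lambda_j-\lambda_{j'})}]\hat v_{jj'}$. Its absolute row and column sums, and hence its norm, are $O(1/d)$. The remaining part $(\hat v-\cR\hat v\cR)/2$ has norm at most $v$ and connects only even with odd states. Therefore
\begin{equation}\label{cur}
|\langle c|\hat v|c\rangle|\le v\sin2\alpha(c)+O(1/d).
\end{equation}

Next let $h_D$ be the Hamiltonian of the open chain $1,\dots,L$, extended by zero on the trap site. It commutes with the second mirror
\begin{equation}
(\cR_0c)_0=c_0,\quad(\cR_0c)_j=e^{i(\Phi'-\Phi)}c_{\ell-j},
\end{equation}
where $1\le j\le L$ and the prefactor is $\pm1$. The angle $\alpha_0(c)$ defined with $\cR_0$ is thus conserved by $e^{-ih_Ds}$.

The mirrors are related by $\cR=e^{i\Lambda}\cR_0e^{-i\Lambda}$, where $\Lambda$ is diagonal, $\Lambda_0=0$ and $\Lambda_j=\lambda_j-\Phi'/2$. Since $|\Lambda_j|\le\vartheta/2$, we have ${\rm Re}\langle c|e^{-i\Lambda}|c\rangle\ge\cos(\vartheta/2)$. So $e^{-i\Lambda}$ moves any unit vector by an angle of at most $\vartheta/2$, and the triangle inequality gives
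\begin{equation}\label{two}
|\alpha(c)-\alpha_0(c)|\le\vartheta/2 .
\end{equation}

\subsection{Growth per round trip}

We use the standard exponential-weight estimate \cite{combes}. With $\hat x$ the position, the anti-Hermitian part of $e^{\pm\mu\hat x}h_De^{\mp\mu\hat x}$ has norm at most $v\sinh\mu$. Hence
\begin{equation}\label{cone}
|\langle j|e^{-ih_Ds}|j'\rangle|\le e^{v|s|\sinh\mu-\mu|j-j'|}.
\end{equation}
Take $\mu=\sqrt{d/\ell}$ and use $\sinh\mu\le\mu+\mu^3/5$. For $|s|\le s_0$ and $|j-j'|\ge vs_0+d/2$, the exponent is at most $-\frac25d^{3/2}\ell^{-1/2}$. The matrix element is then negligible because $\nu>1/3$.

Consider a chain vector $y_j=x_j+e^{i\Phi}x_{\ell-j}$ with $x$ supported on $1\le j\le d/2$. Evolution with $h_D$ keeps this form, with $x$ replaced by $e^{-ih_Ds}x$. For $|s|\le s_0$ the evolved $x$ is negligible at $j\ge\ell/2-d$. Once this tail is dropped, the vector is exactly $\cR$-even. Thus
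\begin{equation}\label{bright}
(1-\cR)e^{-ih_Ds}y\simeq0,\qquad|s|\le s_0 .
\end{equation}

By property (b), on the sites $1,\dots,L$ we have
\begin{align}
c(t)={}&e^{-ih_D(t-t_0)}c(t_0)\nonumber\\
&+iJ\!\int_{t_0}^t\! e^{-ih_D(t-s)}\left(|1\rangle+e^{i\Phi}|L\rangle\right)c_0(s)\,ds .
\end{align}
The drive enters only through $c_0$, and $|c_0|\le1$ however strong the drive is. Equation~(\ref{bright}) applies to the integrand, and $1-\cR$ annihilates $|0\rangle$. Consequently
\begin{equation}\label{free}
\alpha(c(t))\simeq\alpha\big(e^{-ih_D(t-t_0)}c(t_0)\big),\quad|t-t_0|\le s_0 .
\end{equation}

Two consequences follow. First, by property (c), $c(0)$ consists of a trap-site component, a vector of the type $y$, and a negligible rest. Hence
\begin{equation}\label{early}
\alpha(c(t))\simeq0,\qquad0\le t\le s_0 .
\end{equation}
Second, Eqs.~(\ref{two}) and (\ref{free}) and the conservation of $\alpha_0$ give $|\alpha(c(t))-\alpha_0(c(t_0))|\lesssim\vartheta/2$. Taking $t_0$ midway between two times, we obtain
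\begin{equation}\label{step}
|\alpha(c(t))-\alpha(c(t'))|\lesssim\vartheta,\quad|t-t'|\le2s_0 .
\end{equation}

Now let $t\le2(n+1)s_0$ and $t'=\max(0,t-s_0)$. Since $t'\le s_0+2ns_0$, Eqs.~(\ref{early}) and (\ref{step}) give $\alpha(c(t'))\lesssim n\vartheta$.

The last half trip does not raise the bound. To see this, define $\tilde c(s)=e^{-ih(s-t)}c(t)$, which has properties (a) and (b) and agrees with $c$ at time $t$. Equation~(\ref{free}), applied backward from $t$ to both trajectories, gives $\alpha(\tilde c(t'))\simeq\alpha(c(t'))$. The state $\tilde c(t')$ carries the same current as $c(t)$, because $[h,\hat v]=0$. Applying Eq.~(\ref{cur}) to it proves Result~1.

Equation~(\ref{early}) also identifies the origin of the current. For every $\phi$, the two jets have mirror-image densities until $t\approx T/2$. The complex hopping amplitudes therefore do not bias the initial emission. The current comes from interference with atoms that have gone around the ring.

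For comparison, one may bound only the rate of symmetry breaking, in the spirit of Refs.~\cite{burgarth,wiedmann}. The choice $\lambda_j=\Phi'j/\ell$ then gives $\dot\alpha\le\vartheta/T$. This yields the weaker bound in which $t/T$ replaces its integer part.

\section{Weak-drive protocol}\label{weak}

We now attain the bound with short pulses spaced by $T$. Two ingredients are borrowed from quantum state transfer. Packets at the band center need a width of only about $\ell^{1/3}$ to circle a ring without spreading \cite{osborne}, and a local drive can be computed backward from the wave it should emit \cite{cirac,haselgrove}.

Fix a real smooth function $\chi$ supported in $(0,1)$ with $\int\chi^2=1$. For $\ell^{1/3}/J\ll\tau\le T/2$, put
\begin{equation}
F(t)=\frac{\chi(t/\tau)}{\sqrt{v\tau}},\qquad\cE=\tau^{-1/2}+\ell\tau^{-3}.
\end{equation}
We describe two counterpropagating packets by their amplitudes $Z^\pm$, or by the even and odd combinations
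\begin{equation}
X=\frac{Z^++Z^-}{\sqrt2},\qquad Y=i\,\frac{Z^+-Z^-}{\sqrt2}.
\end{equation}

\textbf{Result 2.} \emph{Fix $n\ge0$ and $0<\rho<1$. Let $|X|^2+|Y|^2=\rho^2$ and $|Y|\le\rho\sin\min(n\vartheta,\pi/4)$. For large $\ell$ there is a smooth drive with $\sup|g|=O(\cE)$ such that, for $t=nT+s$ and $\tau\le s\le T$, the mean-field solution is within $O(\cE)$ in norm of}
\begin{align}
c_j={}&i^{n\ell}\Big[Z^+i^jF\big(s-\tfrac jv\big)+e^{i\Phi}Z^-i^{\ell-j}F\big(s-\tfrac{\ell-j}v\big)\Big]\nonumber\\
&+\sqrt{1-\rho^2}\,e^{-i\theta(t)}\big(\cP\xi(w_{1-\rho^2})\big)_j ,\label{state}
\end{align}
\emph{where $0\le j\le L$ and $\theta$ is real. In this interval}
\begin{equation}\label{pol}
\cJ(t)=2\,{\rm Im}(X^*Y)+O(\cE).
\end{equation}

To construct the drive, we let the trap emit on the line the wave
\begin{equation}\label{wave}
\begin{gathered}
u_j(t)=i^{|j|}f(t-|j|/v),\\
f(t)=\sum_{m=0}^ni^{m\ell}f_mF(t-mT).
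\end{gathered}
\end{equation}
After the $m$th pulse, $\cP u$ has the form of the first line of Eq.~(\ref{state}), with $n$ replaced by $m$ and with amplitudes
\begin{equation}\label{rec}
Z_m^\pm=e^{\mp i\Phi}Z_{m-1}^\pm+f_m,\qquad Z^\pm_{-1}=0 .
\end{equation}
A round trip thus acts as the rotation
\begin{equation}\label{rot}
\begin{pmatrix}X\\Y\end{pmatrix}\mapsto
\begin{pmatrix}\cos\Phi&-\sin\Phi\\ \sin\Phi&\cos\Phi\end{pmatrix}
\begin{pmatrix}X\\Y\end{pmatrix},
\end{equation}
while a pulse adds $\sqrt2f_m$ to $X$ and leaves $Y$ unchanged.

Write the target as $|Y|=\rho\sin\alpha$. If $\alpha=0$, we emit it directly in the last pulse. Otherwise let $n'\le n$ be the least integer with $n'\vartheta\ge\alpha$. Then $n'\vartheta\le\pi/2$: this is clear for $n'=1$, and for $n'\ge2$ we have $n'\vartheta\le2(n'-1)\vartheta<2\alpha$. Hence $|\sin n'\Phi|\ge\sin\alpha$.

In pulse $n-n'$ we emit the even amplitude $Y/\sin n'\Phi$, whose modulus is at most $\rho$. After $n'$ round trips the odd amplitude equals $Y$, and pulse $n$ sets the even amplitude to $X$. All other $f_m$ vanish. At every stage
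\begin{equation}\label{budget}
N_m\equiv|Z_m^+|^2+|Z_m^-|^2\le\rho^2 .
\end{equation}

The wrapped wave has, on the trap site, the amplitude $p=(\cP u)_0$. It vanishes between pulses. During pulse $m$, that is, for $mT\le t\le mT+\tau$, it equals $i^{m\ell}p_mF(t-mT)$ with
\begin{equation}
p_m=f_m+e^{-i\Phi}Z_{m-1}^++e^{i\Phi}Z_{m-1}^- .
\end{equation}
We define the trapped fraction by
\begin{equation}\label{deplete}
\dot a=-2v\,{\rm Re}(f^*p),\qquad a(0)=1 .
\end{equation}
Equation~(\ref{rec}) gives $2\,{\rm Re}(f_m^*p_m)=N_m-N_{m-1}$. Thus $a$ moves monotonically from $1-N_{m-1}$ to $1-N_m$ during pulse $m$, and $1-\rho^2\le a\le1$ throughout.

With $\xi$ and $\epsilon$ evaluated at $w_{a(t)}$, put
\begin{equation}\label{gam}
B=\sqrt a\,\xi_0,\quad\theta=\int_0^t\!\epsilon\,dt',\quad\gamma=\frac{ivf-w_ap}{B},
\end{equation}
and choose the real potential
\begin{equation}\label{drive}
\begin{gathered}
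w=w_a+\gamma e^{i\theta}+\gamma^*e^{-i\theta}+w_S,\\
w_S=-{\rm Re}(\gamma^*p)/B-|\gamma|^2\langle0|G_2|0\rangle ,
\end{gathered}
\end{equation}
where $G_q=[q\epsilon-H(w_a)]^{-1}$. The oscillating part is resonant with the band center. The term $-w_ap$ in $\gamma$ cancels the reflection of returning packets by the trap, and $w_S$ cancels the second-order level shift.

Appendix~\ref{resid} proves that the solution of the \emph{linear} equation (\ref{eom}) with this $w$ satisfies
\begin{equation}\label{err}
\big\|c-\cP u-\sqrt a\,e^{-i\theta}\cP\xi\big\|=O(\cE)
\end{equation}
for $0\le t\le(n+1)T$. In particular $|c_0|=B+O(\cE)$ stays away from zero. We can therefore compute in advance the waveform
\begin{equation}\label{gdef}
g(t)=\frac{w(t)-V}{|c_0(t)|^2}-U .
\end{equation}
The same $c(t)$ then solves the nonlinear equations (\ref{eom}) and (\ref{wdef}) exactly. Equation~(\ref{self}) gives $w-V=UB^2+O(\tau^{-1/2})$, so $g=O(\cE)$. This establishes Eq.~(\ref{state}).

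The two packets are eigenvectors of $\hat v$ with eigenvalues $\pm v$ up to $O(1/\tau)$, and hence are orthogonal to that order. The trapped part carries a negligible current by parity, and its cross terms with the packets are $O(\tau^{-1/2})$. So $\cJ=|Z^+|^2-|Z^-|^2+O(\cE)$, which is Eq.~(\ref{pol}). This completes the proof of Result~2.

The choice $(X,Y)=\rho(\cos\alpha,\pm i\sin\alpha)$ with $\alpha=\min(n\vartheta,\pi/4)$ gives
\begin{equation}
\cJ=\pm\rho^2S_n+O(\cE).
\end{equation}
Taking $\tau=\ell^\nu/J$, then $\ell\to\infty$, and finally $\rho\to1$, we obtain Eq.~(\ref{main}) from Results~1 and 2. The last pulse selects the direction, so the flux need not be reversed. The law is also sharp for the many-body problem at every $N$, because $W=w(t)\hat n_0$ evolves each atom by the linear equation (\ref{eom}).

The minimal control time follows as well. Fix $\vartheta>0$ and a target $0<\cJ_0<1$ different from every $S_n$. For each $\nu>1/3$,
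\begin{equation}\label{tmin}
t_{\min}=\left\lceil\frac{\arcsin\cJ_0}{2\vartheta}\right\rceil\frac{\ell}{2J}+O(\ell^\nu).
\end{equation}
The currents in Ref.~\cite{lai} were computed for $\phi=\pi/4$ and even $L$, which always gives $\vartheta=\pi/4$. In a long uniform ring of this kind, two weak pulses one round trip apart send almost all atoms in one direction at the maximal speed.

\section{Persistent currents}\label{persist}

If both the trap and the interaction are removed after the last pulse, $\hat v$ is conserved and the whole current persists. If the trap stays, it reflects the packets. Suppose that $U+g=0$ for $t>t_1$, so that the atoms evolve with $h_V=h+V|0\rangle\langle0|$. For $U=0$ this simply means that the drive is off. Put
\begin{equation}\label{Pdef}
P=\frac{v\sin\vartheta}{\sqrt{V^2+v^2\sin^2\vartheta}},\quad K=\sqrt{1+\frac{v^2}{V^2}} .
\end{equation}

\textbf{Result 3.} \emph{Let $\vartheta>0$. Whatever the state at $t_1$, the long-time average of $\cJ$ has modulus at most $P+O(1/\ell)$. Conversely, fix $\eta>0$ and $0<\zeta\le1/2$. For large $\ell$ there is a drive of strength $O(\ell^{-1/2})$, ending at $t_1=(\lceil K/2\rceil+\zeta)T$, such that}
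\begin{equation}\label{forever}
\big||\cJ(t)|-P\big|\le\eta\quad\text{\emph{for all }}t\ge t_1 .
\end{equation}

For $|V|\ge2J/\sqrt3$ we have $\lceil K/2\rceil=1$. One round trip then suffices at any such flux, and by Result~1 it is also necessary. The values $V=-7J$ and $\vartheta=\pi/4$ of Ref.~\cite{lai} give $P=\sqrt{2/51}\approx0.20$.

\subsection{Upper bound}

We estimate the level currents of a ring with one impurity by the usual method \cite{cheung}, keeping the error uniform over the band. For $\vartheta>0$ the transfer matrix around the ring has distinct eigenvalues $e^{\pm i\Phi}$ at each level, so the spectrum is simple. The long-time average is therefore a weighted mean of the level velocities $\langle\hat v\rangle=\ell\,\partial E/\partial\Phi$.

The lowest level is trapped and has an exponentially small current. By interlacing with the spectrum of $h$, all others have $E=-v\cos k$ with $0<k<\pi$. They satisfy
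\begin{equation}\label{sec}
D(k)\equiv\cos k\ell+\beta\sin k\ell=\cos\Phi,
\end{equation}
where $v_k=v\sin k$ and $\beta=V/v_k$. Thus $|\langle\hat v\rangle|=\ell v_k\sin\vartheta/|D'(k)|$, with
\begin{equation}
D'=\ell(\beta\cos k\ell-\sin k\ell)-\beta\cot k\,\sin k\ell .
\end{equation}
By Eq.~(\ref{sec}), the first term has modulus $\ell(\beta^2+\sin^2\vartheta)^{1/2}$, and $|\beta\sin k\ell|\le2$. The second term is then at most $2/\sin k=2v|\beta/V|$ in modulus. For large $\ell$ this gives
\begin{equation}
|\langle\hat v\rangle|\le\Big(1-\frac{2v}{\ell|V|}\Big)^{-1}\frac{v_k^2\sin\vartheta}{\sqrt{V^2+v_k^2\sin^2\vartheta}} .
\end{equation}
The last factor increases with $v_k$ and equals $vP$ at $v_k=v$. This proves the first part of Result~3.

\subsection{Loading}

Write an eigenstate as $c_j=Z^+e^{ikj}+e^{i\Phi}Z^-e^{ik(\ell-j)}$. The trap leaves an incoming odd wave unchanged and multiplies an even one by $e^{2i\delta}=(v_k-iV)/(v_k+iV)$. Together with Eq.~(\ref{rot}), this means that $(X,Y)$ must be a fixed vector of $e^{ik\ell}\mathsf M(k)$, where
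\begin{equation}
\mathsf M(k)=e^{i\delta}e^{i\delta\sigma_z}e^{-i\Phi\sigma_y}.
\end{equation}
The eigenvalues of $\mathsf M$ are $e^{i(\delta\pm\Omega)}$ with $\cos\Omega=\cos\delta\cos\Phi$. Since $V\ne0$, they stay separated. The eigenvalues and eigenvectors are therefore smooth near $k=\pi/2$, uniformly in $\Phi$. The Bloch vectors of the eigenvectors are parallel to
\begin{equation}
(-\sin\delta\sin\Phi,\ -\cos\delta\sin\Phi,\ \sin\delta\cos\Phi).
\end{equation}

At $k=\pi/2$ choose the unit eigenvector with $|Y|=\sin\alpha_*\le|X|$. The $y$ and $z$ components of its Bloch vector give
\begin{equation}
2\,{\rm Im}(X^*Y)=\pm P,\qquad\tan2\alpha_*=K\tan\vartheta .
\end{equation}
The function $\arctan(K\tan\vartheta)$ has slope at most $K$, so $\alpha_*\le K\vartheta/2$. Result~2, with $n=\lceil K/2\rceil$ and $\tau=\zeta T$, therefore loads $\rho$ times this eigenvector, with $\cE=O(\ell^{-1/2})$.

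It remains to show that dispersion never destroys the current. With $Z^\pm$ belonging to this unit eigenvector, define for a function $A$ on $[0,1]$
\begin{equation}
\psi[A]_j=\frac{Z^+i^jA(j/\ell)+e^{i\Phi}Z^-i^{\ell-j}A(1-j/\ell)}{\sqrt\ell}.
\end{equation}
If $A$ and $A'$ are bounded independently of $\ell$, then
\begin{equation}\label{riem}
\begin{gathered}
\|\psi[A]\|^2=\|A\|_2^2+O(1/\ell),\\
\langle\psi[A]|\hat v|\psi[A]\rangle=\pm vP\|A\|_2^2+O(1/\ell).
\end{gathered}
\end{equation}
Indeed, the diagonal terms are Riemann sums, and the cross terms carry the alternating factor $(-1)^j$.

Up to a phase, $c(t_1)$ lies within $2\sqrt{1-\rho^2}+o(1)$ of $\psi[A]$, where $A(y)=\zeta^{-1/2}\chi(1-y/\zeta)$. On the chosen branch of $\mathsf M$, the quantization condition has roots
\begin{equation}
k_r=\frac\pi2+\frac{\kappa+2\pi r}{\ell}+O(\ell^{-2})
\end{equation}
for each fixed integer $r$, with a common $\kappa\in[0,2\pi)$. The corresponding exact eigenstates are $\psi[e_r]+O(1/\ell)$, where $e_r(y)=e^{i(\kappa+2\pi r)y}$.

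The $e_r$ form an orthonormal basis of $L^2(0,1)$. Since $A$ is smooth and vanishes near both ends, its expansion can be cut at $|r|\le r_0$ with an error that tends to zero as $r_0\to\infty$, uniformly in $\kappa$. By unitarity, none of these errors grows with time. At every $t\ge t_1$ the state is thus equally close to $\psi[A_t]$, where
\begin{equation}
A_t=\sum_{|r|\le r_0}e^{-iE(k_r)(t-t_1)}\langle e_r,A\rangle\,e_r .
\end{equation}
The norm of $A_t$ is constant, and $A_t$ and its derivative in $y$ are bounded independently of $t$ and $\ell$. Equation~(\ref{riem}) therefore holds uniformly in $t$. Choosing $\rho$ close to $1$, then $r_0$ large, and then $\ell$ large gives Eq.~(\ref{forever}).

\section{Summary and Outlook}\label{summary}

For a long ring driven on one site, the best attainable current is the staircase (\ref{main}), and the shortest preparation time is given by Eq.~(\ref{tmin}). Both are set by the flux and the round-trip time. Strong driving and many-body correlations give no asymptotic advantage over a weak, shaped modulation of the interaction. With the trap left in place, the best lasting current is $P$ of Eq.~(\ref{Pdef}). Appendix~\ref{stag} extends the staircase to the drift current of a staggered lattice with odd $L$.

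The results are asymptotic in the ring length, and the constants in the protocol grow as $\rho\to1$. As in Ref.~\cite{lai}, interactions outside the trap are neglected. Two further cases remain open. One is the lifetime of the current when a residual interaction $U>0$ acts after the drive stops. The other is the staggered ring with even $L$, where the potential itself breaks the mirror symmetry.

\appendix

\section{Error estimate for the drive}\label{resid}

Here we prove Eq.~(\ref{err}). We construct an approximate solution $\cP(u+z)$ of the linear equation (\ref{eom}), with $z$ localized at the trap, and bound its residual.

The $r$th derivative of $f$ is $O(\tau^{-r-1/2})$. For $j\ne0$ and $s=t-|j|/v$, the $j$th component of $(i\partial_t-h)u$ is
\begin{equation}
i^{|j|+1}\left\{f'(s)-J\left[f(s+\tfrac1v)-f(s-\tfrac1v)\right]\right\}.
\end{equation}
By Taylor's theorem this is $O(\tau^{-7/2})$. It is nonzero on $O(\tau)$ sites, so its norm is $O(\tau^{-3})$. The same holds after wrapping, since $u$ winds around the ring a bounded number of times. At $j=0$ the component is
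\begin{equation}\label{source}
if'(t)+ivf(t-1/v)=ivf(t)+O(\tau^{-3/2}),
\end{equation}
and this error is present for a total time $O(\tau)$.

Since $(\cP z)_0-z_0$ will be exponentially small, it suffices to solve
\begin{equation}\label{zeq}
[i\partial_t-H(w_a)]z=\left[(w-w_a)(z_0+p)-\gamma B\right]|0\rangle
\end{equation}
up to $O(\tau^{-3/2})$ during the pulses, and exactly between them. We have used $\gamma B=ivf-w_ap$. Take
\begin{equation}
z=\sqrt a\,\xi e^{-i\theta}+\sum_{q=-1,1,2,3}z^{(q)}e^{-iq\theta}.
\end{equation}
The quantities $\gamma$, $p$ and $z^{(2)}$ are $O(\tau^{-1/2})$, while $w_S$ and the other $z^{(q)}$ will be $O(\tau^{-1})$. Each time derivative of these, or of $a$ and $\xi$, brings a further factor $\tau^{-1}$.

The spectrum of $H(w_a)$ is $\{\epsilon\}\cup[-v,v]$. The depth $w_a$ stays in a compact subset of $(-\infty,0)$, so $\epsilon$ lies a fixed distance below $-v$. Hence $G_{-1}$, $G_2$, $G_3$, and the inverse of $\epsilon-H(w_a)$ on the complement of $\xi$, are uniformly bounded and smooth in $a$. They also preserve exponential localization \cite{combes}.

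At order $\tau^{-1/2}$, the nonoscillating terms in Eq.~(\ref{zeq}) cancel, and the harmonic $q=2$ gives
\begin{equation}
z^{(2)}=\gamma^*B\,G_2|0\rangle .
\end{equation}
At order $\tau^{-1}$, the harmonics $q=-1,3,1$ give
\begin{gather}
z^{(-1)}=\gamma p\,G_{-1}|0\rangle,\quad z^{(3)}=\gamma^*z_0^{(2)}G_3|0\rangle,\\
\begin{aligned}
[\epsilon-H(w_a)]z^{(1)}={}&\big(\gamma^*p+\gamma z_0^{(2)}+w_SB\big)|0\rangle\\
&-i\partial_t(\sqrt a\,\xi).
\end{aligned}\label{res}
\end{gather}
Equation~(\ref{res}) has a unique solution orthogonal to $\xi$ provided that its right side is orthogonal to $\xi$. By the choice of $w_S$, the coefficient of $|0\rangle$ is $i\,{\rm Im}(\gamma^*p)$. Since $\langle\xi|\dot\xi\rangle=0$, the condition becomes
\begin{equation}
\partial_t\sqrt a=\xi_0\,{\rm Im}(\gamma^*p)=-\frac{v\,{\rm Re}(f^*p)}{\sqrt a},
\end{equation}
which is Eq.~(\ref{deplete}).

The remaining terms are the derivatives $\dot z^{(q)}$ and products of total order $\tau^{-3/2}$ or smaller. All of them are $O(\tau^{-3/2})$ in norm, and all vanish between pulses. The time integral of the norm of the full residual is therefore $O(\ell\tau^{-3}+\tau^{-1/2})=O(\cE)$.

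Because $w$ is real, the linear evolution is unitary. Duhamel's formula then bounds $\|c-\cP(u+z)\|$ by this integral plus the exponentially small initial error. Dropping the $z^{(q)}$ costs $O(\tau^{-1/2})$ and gives Eq.~(\ref{err}).

\section{The staggered lattice}\label{stag}

Let $M_j=M(-1)^j$ with $M\ne0$ and $L$ odd. We include this potential in $h$ on all sites, and assume $V=V_{\rm tr}-M<0$. The bands are $\pm E(k)$, with $E(k)^2=M^2+4J^2\cos^2k$. Put $E_+=(M^2+4J^2)^{1/2}$. Then
\begin{equation}
E'(k)^2=M^2+E_+^2-E^2-M^2E_+^2/E^2,
\end{equation}
so the largest group velocity is
\begin{equation}
v_M=E_+-|M|,\quad\text{at}\quad E_*=\sqrt{|M|E_+}.
\end{equation}

The instantaneous current now contains interband oscillations. We therefore consider the drift current, defined by replacing $\hat v$ with its band-diagonal part. It equals the time average of the current after the trap and the interaction are removed. \emph{For this current, the bound (\ref{bound}) and the laws (\ref{main}) and (\ref{tmin}) hold with $v=2J$ replaced by $v_M$, and a drive of strength $O(\cE)$ again attains them.} The proofs change as follows.

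\subsection{Upper bound}

The band-diagonal velocity commutes with $h$, has norm at most $v_M$, and is odd under reflection. Its kernel decays exponentially, because the band energies and projectors are analytic near the real $k$ axis. Equation~(\ref{cur}) therefore holds. Since $\ell$ is even, $h_D$ still commutes with $\cR_0$.

Only Eq.~(\ref{cone}) needs a replacement. We have $|{\rm Im}\,E(k+i\mu)|\le v_M\mu+C\mu^3$ for small $\mu$. Shifting the contour in the Bloch integral bounds the propagator on the line by
\begin{equation}
C\exp\left[|s|(v_M\mu+C\mu^3)-\mu|j-j'|\right].
\end{equation}
The potential is symmetric about both $0$ and $\ell$, so the chain propagator is a signed sum over the images $\pm j'+2m\ell$. No image is closer to $j$ than $j'$ is. Taking $\mu$ to be a small constant times $\sqrt{d/\ell}$ again gives Eq.~(\ref{bright}). The rest of Sec.~\ref{upper} is unchanged.

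\subsection{Protocol}

Near $E_*$, write the right-moving Bloch wave as $\varphi_j=e^{ik(E)j}\Pi_j(E)$, with $\Pi_j$ of period two and $\Pi_0=1$. Put $k_*=k(E_*)$. In the frame rotating at $E_*$, replace $u$ by
\begin{equation}
u_j=e^{ik_*|j|}\sum_{r=0}^2\frac{\Pi_j^{(r)}(E_*)}{r!}(i\partial_t)^rf(t-|j|/v_M).
\end{equation}
The velocity is maximal at $E_*$, so $k(E_*+\omega)=k_*+\omega/v_M+O(\omega^3)$. For $f=e^{-i\omega t}$, the residual at $j\ne0$ is then $O(\omega^3)$. For general $f$ it is thus a finite combination of shifts and derivatives of $f$ that annihilates quadratic polynomials. Taylor's theorem again makes it $O(\tau^{-7/2})$.

Reflection and time reversal give $\varphi_{-1}=\varphi_1^*$. The eigenvalue equation at site $0$ then yields
\begin{equation}
E_*-M+2J\varphi_1=i\Gamma,\qquad\Gamma=2J\,{\rm Im}\,\varphi_1 .
\end{equation}
Here $\Gamma>0$ is the current of the Bloch wave, equal to $v_M$ times its mean density. The source in Eq.~(\ref{source}) becomes $i\Gamma f+O(\tau^{-3/2})$.

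Accordingly, we replace $v$ by $\Gamma$ in $F$ and in Eqs.~(\ref{deplete}) and (\ref{gam}), and $i^\ell$ by $e^{ik_*\ell}$. We also shift $\epsilon$ and $H(w)$ by $-E_*$. The recursion (\ref{rec}) and the formula for $p_m$ are unchanged, because $\Pi_j\equiv1$ at multiples of $\ell$.

For every $w<0$, $H(w)$ has an isolated even ground state below $-E_+$. Its energy is concave in $w$, and $\xi_0\to0$ as $w\to0$, so Eq.~(\ref{self}) is solved as before. The harmonics of Appendix~\ref{resid} now lie at $E_*+q(\epsilon-E_*)$. This is below $\epsilon$ for $q=2,3$ and above $E_+$ for $q=-1$, so all the resolvents remain bounded. Finally, the packets are eigenvectors of the band-diagonal velocity with eigenvalues $\pm v_M$, up to $O(1/\tau)$. Equations~(\ref{err}), (\ref{gdef}) and (\ref{pol}) follow as in the uniform case.

\end{document}
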